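# Exact tail decay rates for generalized Jackson networks with any number of stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic tail asymptotics of the stationary queue lengths in a light-tailed generalized Jackson network with any number of stations. The decay rates of boxes of fixed size and of all marginals are minima of finitely many explicit finite-dimensional convex programs. The main step is to bound the number of phases of an optimal path, uniformly in its endpoint. We also prove Miyazawa's conjecture that his residual-life assumption is unnecessary. Of three conjectures of Puhalskii on optimal paths, we prove one and disprove two.

## 1. Introduction

### 1.1 The model

The stations are $\mathcal J=\{1,\dots,d\}$, each with one server. Exogenous renewal arrivals occur at a nonempty set $\mathcal E$ of stations. Service times are i.i.d. at each station. A customer served at $i$ moves to $j$ with probability $p_{ij}$ and leaves with probability $p_{i0}$. All these primitives are independent. The matrix $P=(p_{ij})$ has spectral radius less than one, and every station can be reached from $\mathcal E$. The arrival and service rates satisfy $\alpha:=(I-P^\top)^{-1}\lambda<\mu$.

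We give each arrival stream and each server a *clock* $a$, with a generic duration $T_a>0$ and an independent jump $J_a$. For arrivals at $i$, $J_a=e_i$. For server $i$, $J_a=e_j-e_i$ with probability $p_{ij}$, where $e_0=0$. Arrival clocks always run, and the clock of server $i$ runs while the queue length $L_i$ is positive. When its residual time $R_a$ reaches zero, clock $a$ *rings*: a fresh copy of $(J_a,T_a)$ is drawn, $L$ jumps by $J_a$, and $R_a$ is reset to $T_a$.

Then $X=(L,R)$ is the Markov process of Miyazawa [13]. Let $\pi$ be any stationary distribution of $X$. We make two assumptions throughout.

**(H1)** Each $\mathbb E e^{sT_a}$ is finite for some $s>0$ and diverges at the right end of its domain.

Under (H1), the equation
$$\mathbb E\exp\{\theta\cdot J_a-\gamma_a(\theta)T_a\}=1\tag{1.1}$$
defines a smooth function $\gamma_a$ on $\mathbb R^d$. Write $\gamma_i$ for the function of server $i$, and $\gamma_0$ for the sum over the arrival clocks. Put $\gamma=\gamma_0+\sum_{i\in\mathcal J}\gamma_i$.

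**(H2)** The set $\Gamma=\{\gamma\le0\}$ is bounded.

This is the setting of [13], where (H1) is assumed and (H2) is stated as a fact in §2.6. Condition (H2) can fail, for instance in a deterministic network. It holds if all durations are unbounded, or if all have $0$ in their support (see §2).

Let $|\cdot|$ be the maximum norm and $Z(x)=\{i:x_i=0\}$. For $K\subseteq\mathcal J$ put
$$H_K=\gamma_0+\sum_{i\in\mathcal J\setminus K}\gamma_i+\sum_{i\in K}\gamma_i^+,\qquad \Gamma_K=\{H_K\le0\}\subseteq\Gamma .$$
These Hamiltonians appear in [15]; see [8] for Jackson networks.

The *action* of an absolutely continuous path $\phi$ in $\mathbb R^d_+$ is $\int H^*_{Z(\phi)}(\dot\phi)\,dt$, where $*$ denotes the Legendre transform. The *quasipotential* at $x$ is the infimum of the action over paths from $0$ to $x$. A *momentum* of $\phi$ is a vector $\theta$ with $H_{Z(\phi)}(\theta)=0$ and $\dot\phi\in\partial H_{Z(\phi)}(\theta)$.

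### 1.2 Previous results

For $d=2$, Miyazawa [13], extending [12], found the decay rates of bounded sets translated along the axes. He also found all marginal rates under a further assumption (A1), that $\mathbb E(e^{s(T_a-t)}\mid T_a>t)$ is bounded in $t$ whenever $\mathbb Ee^{sT_a}<\infty$. For bounded sets in other directions, and for $d\ge3$, he obtained bounds. He conjectured that (A1) can be removed. Marginal rates are also known for special acyclic topologies [2, 3, 6].

For general networks, the known answers are variational problems over paths [10, 14]. Puhalskii [14] proved the large deviation principle for $L/n$ under $\pi$, with the quasipotential as rate function. He assumes unbounded, spread-out interarrival times at every station, and distribution functions with a positive derivative at $0$. He does not need the divergence in (H1).

In [15], Puhalskii studies optimal paths for two and three stations. For general $d$ he conjectures that, along an optimal path:

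- **(C1)** momentum coordinates corresponding to positive queues are conserved;
- **(C2)** there are at most $d$ line segments;
- **(C3)** the zero sets $Z(\phi(t))$ are nonincreasing, except possibly at the endpoint.

A bound on the number of segments is not automatic. For reflected Brownian motion in the octant, a spiral with infinitely many segments can be optimal [9].

### 1.3 New results

A *word* is a sequence $w=(K_1,\dots,K_m)$ of proper subsets of $\mathcal J$. Let $D_w$ be the set of $\theta^{m+1}\in\mathbb R^d$ for which there are $\theta^1,\dots,\theta^m$ with
$$H_{K_n}(\theta^n)\le0,\qquad \theta^{n+1}_i\le\theta^n_i\quad(i\notin K_n),\qquad n=1,\dots,m.$$
All these constraints are convex.

**Theorem 1.** There is an integer $N$, depending only on the network, such that
$$V(x)=\min_{|w|=N}\ \max_{\theta\in\Gamma\cap D_w}\theta\cdot x,\qquad D=\bigcap_{|w|=N}D_w\tag{1.2}$$
have the following properties.

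(a) For every sufficiently large fixed $r$, as $|z|\to\infty$ in $\mathbb R^d_+$,
$$\log\pi(|L-z|\le r)=-V(z)+o(|z|).$$

(b) For every $\zeta\in\mathbb R^d$ with a positive coordinate,
$$\lim_{t\to\infty}\frac1t\log\pi(\zeta\cdot L>t)=-\tau(\zeta),\qquad \tau(\zeta)=\min_{|w|=N}\sup\{s:s\zeta\in D_w\}.$$

(c) $\mathbb E_\pi e^{\theta\cdot L}$ is finite in the interior of $D$ and infinite outside $D$.

If the network is feed-forward, meaning $p_{ij}=0$ for $1\le j<i$, one can take $N=2^d$.

**Theorem 2.** (a) $V$ is the quasipotential. Every $x\in\mathbb R^d_+$ is reached by an optimal path with at most $dN$ segments. Statement (C1) holds on every polygonal optimal path.

(b) Statements (C2) and (C3) fail in a three-station network satisfying the hypotheses of [15].

**Theorem 3.** (a) Let $\emptyset\ne A\subseteq\mathcal J$ and $\theta\in\Gamma$. Suppose $\gamma_i(\theta)\ge0$ for $i\in\mathcal J\setminus A$, and $\mathbb E_\pi(e^{\theta\cdot L};L_i=0)<\infty$ for $i\in A$. Then $\theta\in D$. Hence $V(x)\ge\theta\cdot x$, and $\tau(\zeta)\ge s$ whenever $s\zeta\le\theta$.

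(b) For $d=2$, let $\delta$ be the unique positive solution of Miyazawa's equations
$$\delta_k=\sup\{\theta_k:\gamma(\theta)<0<\gamma_{3-k}(\theta),\ \theta_{3-k}\le\delta_{3-k}\},\qquad k=1,2.$$
Then
$$V(x)=\min_{k=1,2}\max\{\theta\cdot x:\theta\in\Gamma,\ \theta_k\le\delta_k\},\qquad D=(\Gamma-\mathbb R_+^2)\cap\{\theta\le\delta\}.$$

(c) There is a three-station network with $\tau(e_3)>\max\{\theta_3:\theta\in\Gamma\cap D\}$.

Together with Theorem 1, parts (a) and (b) give Theorem 2.1(b) and Corollary 2.1(b) of [13] without (A1). This proves Miyazawa's conjecture. Here the unquantified $\theta$ in his definition of $m_A$ is read as the parameter of the change of measure.

Part (c) shows that his marginal bound is not sharp for $d=3$, even if the boundary moment generating functions are known exactly. The two-dimensional form of $V$ is familiar from [1, 4, 15].

For networks with feedback, our $N$ depends on the distributions and the routing. We do not know whether it can be bounded in terms of $d$ alone.

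## 2. Preliminaries

The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on the network.

### 2.1 Tilting

As in [13], let $\mathbb P^\theta$ give each pair $(J_a,T_a)$ the density appearing in (1.1). This produces a network with rates $\lambda^\theta,\mu^\theta$ and routing matrix $P_\theta$. These depend continuously on $\theta$, and the possible routes do not change. Differentiating (1.1) gives
$$\nabla\gamma_a=\frac{\mathbb E^\theta J_a}{\mathbb E^\theta T_a},\qquad \xi\cdot\nabla^2\gamma_a\,\xi=\frac{\mathbb E^\theta[(\xi\cdot(J_a-T_a\nabla\gamma_a))^2]}{\mathbb E^\theta T_a}.$$
Thus each $\gamma_a$ is convex.

Moreover, $\nabla^2\gamma$ is positive definite everywhere. Otherwise, for some $\xi\ne0$, every ratio $\xi\cdot J_a/T_a$ would be a.s. constant. Then $\gamma$ would be linear on $\mathbb R\xi$, contradicting (H2).

By (1.1), $\gamma_a(s\xi)/s$ increases to $\operatorname{ess\,sup}(\xi\cdot J_a/T_a)$ as $s\to\infty$. So (H2) is equivalent to
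$$\sum_a\operatorname{ess\,sup}(\xi\cdot J_a/T_a)>0\quad\text{for all }\xi\ne0.\tag{2.1}$$
Every station lies on a route from an entrance to an exit, so some $\xi\cdot J_a$ is positive with positive probability. This gives the two sufficient conditions in §1.1.

With exponentials taken coordinatewise, define
$$\eta(\theta)=(I-P)(e^\theta-\mathbf 1),\qquad Q_\theta=(I-P_\theta^\top)\operatorname{diag}(\mu^\theta).$$
For server $i$ we have $\mathbb Ee^{\theta\cdot J_i}-1=-e^{-\theta_i}\eta_i(\theta)$. Hence $\gamma_i$ has the sign of $-\eta_i$. The $i$th column of $Q_\theta$ is $-\nabla\gamma_i(\theta)$, and the off-diagonal entries of $Q_\theta$ are nonpositive.

The next lemma is the standard comparison argument for such matrices; compare [7].

**Lemma 1.** Let $\theta\in\Gamma$ and $\rho\ge0$. If $(Q_\theta\xi)_i\le\rho$ whenever $\xi_i>0$, then $\xi\le C\rho\mathbf 1$.

*Proof.* The vector $u_i=\mu_i^\theta\xi_i^+$ satisfies $u\le\rho\mathbf 1+P_\theta^\top u$. The matrix $(I-P_\theta^\top)^{-1}$ is nonnegative and is bounded on the compact set $\Gamma$. ∎

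**Lemma 2.** There are vectors $\ell^1,\dots,\ell^d\ge0$ with $H_K(\ell^j)\le-c$ whenever $j\notin K$. For $x\ge0$, the function $f(x)=\max_j\ell^j\cdot x$ satisfies $f(x)\ge c|x|$, and every maximizing $j$ has $x_j\ge c|x|$.

*Proof.* Let $B=(I-P^\top)^{-1}$ and $g=B\mathbf 1$, and define $\ell^j\cdot x=\varepsilon(Bx)_j/g_j$. Expanding at $0$ gives
$$H_K(\ell^j)=\varepsilon(\alpha_j-\mu_j)/g_j+O(\varepsilon^2)\qquad(j\notin K).$$
Fix $\varepsilon$ small. If $j$ attains $s=\max_i(Bx)_i/g_i$, then
$$x_j=(Bx)_j-(P^\top Bx)_j\ge s\,(g-P^\top g)_j=s.$$
Finally, $Bx\ge x$ gives $s\ge c|x|$. ∎

### 2.2 Chains and duality

Write $\sigma_A$ for the support function of a set $A$, and $h_K=\sigma_{\Gamma_K}$. The functions $h_K$ are nonnegative, sublinear and Lipschitz, and they decrease as $K$ grows.

A *chain* to $x$ is a sequence $0=x^0,x^1,\dots,x^m=x$ in $\mathbb R^d_+$. Its *cost* is
$$\sum_{n=1}^m h_{Z(x^n)}(x^n-x^{n-1}).$$
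Let $V_m(x)$ be the infimum of the cost over chains with $m$ steps. Null steps are allowed, so $V_m$ decreases in $m$. **From now on, define**
$$V=\inf_mV_m,\qquad D=\{\theta:\theta\cdot x\le V(x)\text{ for all }x\ge0\}.$$
We will show that these agree with (1.2).

The function $V$ is positively homogeneous, and
$$V(x)\le V(x')+h_{Z(x)}(x-x'),\qquad V(x)\ge f(x)\ge c|x|.\tag{2.2}$$
For the second inequality, let $x^n\neq0$ and let $j$ attain $f(x^n)$. By Lemma 2, $\ell^j\in\Gamma_{Z(x^n)}$, so step $n$ costs at least $f(x^n)-f(x^{n-1})$. This bound is trivial if $x^n=0$.

By (2.2), $V$ is Lipschitz. Differentiating along an absolutely continuous path gives
$$V(\phi(t))-V(\phi(s))\le\int_s^t h_{Z(\phi)}(\dot\phi)\le\int_s^tH^*_{Z(\phi)}(\dot\phi).\tag{2.3}$$
The cost of a chain is lower semicontinuous, and it is at least $c\max_n|x^n|$. Hence $V_m(x)$ is attained.

**Lemma 3.** For $w=(K_1,\dots,K_m)$, the set $D_w$ is closed and convex and contains $0$. Its support function at $x$ is the infimum of $\sum_nh_{K_n}(x^n-x^{n-1})$ over chains to $x$ with $K_n\subseteq Z(x^n)$ for all $n$. Consequently, if $V=V_N$, then (1.2) holds.

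*Proof.* For a closed convex set $A\ni0$,
$$\sigma_{A\cap\Gamma_K}(x)=\inf_{x'}\{\sigma_A(x')+h_K(x-x')\}.\tag{2.4}$$
Indeed, the right side is finite and sublinear. A linear function lies below it exactly when it lies below both $\sigma_A$ and $h_K$.

For the empty word, $D_w=\mathbb R^d$. Appending $K$ replaces $D_w$ by
$$(D_w\cap\Gamma_K)+\{\xi:\xi_i\le0\text{ for }i\notin K\},$$
the sum of a compact convex set and a closed cone. Adding this cone makes the support function infinite off the face $\{x\ge0:x_K=0\}$ and leaves it unchanged on that face. The first two claims follow by induction.

If a chain returns to $0$, its earlier steps can be replaced by null steps. Hence $V_m=\min_{|w|=m}\sigma_{D_w}$, which gives the formula for $D$. Appending the letter $\emptyset$ shows that $V\le\sigma_{\Gamma\cap D_w}\le\sigma_{D_w}$ on $\mathbb R^d_+$, which gives the formula for $V$. ∎

For $r\in[0,1]^d$ put $G_r=\gamma-\sum_ir_i\gamma_i$. The number $r_i$ will be the fraction of time that server $i$ is idle.

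**Lemma 4.** Let $K\ne\mathcal J$, $\xi\ne0$ and $\xi_K\le0$. Then $\theta\cdot\xi$ has a unique maximizer $\theta$ on $\Gamma_K$. There are $t>0$ and $r\in[0,1-c]^d$, with support $S\subseteq K$, such that
$$\xi=t(\nabla\gamma(\theta)+Q_\theta r),\qquad\gamma(\theta)=0,\qquad\gamma_i(\theta)\ge0\ \ (i\in K),\qquad\gamma_i(\theta)=0\ \ (i\in S).$$
Also $\nabla^2G_r\ge cI$ on $\Gamma$. Finally, $h_S(\xi)=h_K(\xi)$, and $h_S$ is differentiable at $\xi$ with gradient $\theta$.

*Proof.* Let $\theta$ be a maximizer. Lemma 2 gives Slater's condition, so $H_K(\theta)=0$ and $\xi\in t\,\partial H_K(\theta)$ for some $t>0$. Thus $\xi=t\nabla G_r(\theta)$ for some $r\in[0,1]^d$ supported in $K$. For $i\in K$ we have $r_i=0$ if $\gamma_i(\theta)>0$, and $r_i=1$ if $\gamma_i(\theta)<0$.

Put $o_j=(1-r_j)\mu_j^\theta\ge0$. For $j\notin K$ we have $o_j=\mu_j^\theta$. For $j\in K$, the inequality $\xi_j\le0$ reads $o_j\ge\lambda_j^\theta+(P_\theta^\top o)_j$. Induction along a route from $\mathcal E$ to $j$ gives $o_j\ge c$, and so $r_j\le1-c$. The displayed relations follow, as does $\nabla^2G_r\ge c\nabla^2\gamma$.

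By strict convexity, $\theta$ is the unique maximizer on $\{G_r\le0\}$. Since $\Gamma_K\subseteq\Gamma_S\subseteq\{G_r\le0\}$, it is also the unique maximizer on $\Gamma_K$ and on $\Gamma_S$. The support function of a compact convex set is differentiable wherever its maximizer is unique. ∎

## 3. A bounded number of steps suffices

**Proposition 5.** There is $N$ with $V=V_N$. For a feed-forward network one can take $N=2^d$.

The idea is as follows. If a stretch of an optimal chain repeats its boundary behavior many times, then any three successive repetitions carry a fixed fraction of the total variation of the momentum. This limits the number of repetitions.

*Proof.* Consider a chain that attains $V_m(x)$, has no null step, and does not return to $0$. Apply Lemma 4 to step $n$ with $K=Z_n:=Z(x^n)$, obtaining $\theta^n,t_n,r^n,S_n$. Put
$$v^n=(x^n-x^{n-1})/t_n=\nabla\gamma(\theta^n)+Q_{\theta^n}r^n.$$
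Since the chain stays in the orthant,
$$v^n_i\le0\le v^{n+1}_i\qquad(i\in Z_n,\ 1\le n<m).\tag{3.1}$$
For an interval $U=[k,l]$ of steps, let $\operatorname{var}(U)=\sum_{n=k}^{l-1}|\theta^{n+1}-\theta^n|$.

**Step 1: conditions at a junction.** For $1\le n<m$, the point $x^n$ minimizes
$$z\mapsto h_{S_n}(z-x^{n-1})+h_{S_{n+1}}(x^{n+1}-z)$$
over $z\ge0$ with $z_{S_n}=0$. This is because the function dominates the cost of the two steps through $z$, with equality at $x^n$. Its gradient at $x^n$ is $\theta^n-\theta^{n+1}$. Therefore
$$\theta^{n+1}_i\ne\theta^n_i\ \Longrightarrow\ i\in Z_n,\qquad\theta^{n+1}_i>\theta^n_i\ \Longrightarrow\ i\in S_n.\tag{3.2}$$

**Step 2: variation is controlled by displacement.** This step is suggested by the contraction of oblique projections in derivatives of the reflection map [11].

Put $\eta^n=\eta(\theta^n)$ and $u^n=e^{\theta^{n+1}}-e^{\theta^n}$. Lemma 4 gives $\eta^n\le0$ on $Z_n$ and $\eta^n=0$ on $S_n$. So (3.2) implies $\eta^n_iu^n_i\ge0$ for every $i$.

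Write $\operatorname{abs}$ for the coordinatewise absolute value. Since $\eta^{n+1}=\eta^n+u^n-Pu^n$,
$$\operatorname{abs}\eta^{n+1}\ge\operatorname{abs}\eta^n+(I-P)\operatorname{abs}u^n.$$
Summing and multiplying by $(I-P)^{-1}\ge0$ gives
$$\sum_{n=k}^{l-1}\operatorname{abs}u^n\le(I-P)^{-1}\operatorname{abs}(\eta^l-\eta^k).$$
All $\theta^n$ lie in the compact set $\Gamma$, so
$$\operatorname{var}([k,l])\le C|\theta^l-\theta^k|.\tag{3.3}$$

**Step 3: idle fractions almost increase.** For any two steps,
$$v^n-v^{n'}=Q_{\theta^n}(r^n-r^{n'})+O(|\theta^n-\theta^{n'}|).\tag{3.4}$$
If $r^n_i>r^{n+1}_i$, then $i\in Z_n$, so $v_i^n-v_i^{n+1}\le0$ by (3.1). Lemma 1 now gives
$$r^n\le r^{n+1}+C|\theta^{n+1}-\theta^n|\mathbf 1.\tag{3.5}$$

From here on suppose that $m\ge2$ and $V_m(x)<V_{m-1}(x)$. It suffices to bound such $m$. A minimizing chain then automatically has no null step and no return to $0$.

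It also has $\theta^n\ne\theta^{n+1}$ for all $n<m$. Otherwise (3.5) gives $S_n\subseteq S_{n+1}\subseteq Z_{n+1}$, and hence
$$h_{Z_{n+1}}(x^{n+1}-x^{n-1})\le h_{S_n}(x^n-x^{n-1})+h_{Z_{n+1}}(x^{n+1}-x^n).$$
We could then delete $x^n$ without increasing the cost.

**Step 4: repetitions.** Give step $n$ the label "$i$ empty" if $x_i^n=0$, and the label "$i$ busy" if $r_i^n=0$. There are $2d$ labels, and every step carries at least $d$ of them.

Fix an interval $W$ of steps. Call a subinterval *full* if it carries every label that occurs in $W$. We claim that if $U\subseteq W$ consists of three consecutive full intervals $U_1,U_2,U_3$, then
$$\operatorname{var}(W)\le C_*\operatorname{var}(U),\tag{3.6}$$
where $C_*$ depends only on the network.

Put $\varepsilon=\operatorname{var}(U)$, $S=\bigcap_{n\in W}S_n$ and $Z=\bigcup_{n\in W}Z_n$. Let $U'$ be $U_2$ together with the first step of $U_3$. For $n\in U'$ we have two facts.

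- If $i\notin S$, then $r_i$ vanishes at some step of $U_3$. So $r_i^n\le C\varepsilon$ by (3.5).
- If $i\in S$, then $x_i^{n-1}=x_i^n=0$. So $v_i^n=0$.

For $n,n'\in U'$, let $\xi$ equal $r^n-r^{n'}$ on $S$ and vanish elsewhere. By (3.4), $v^n-v^{n'}=Q_{\theta^n}\xi+O(\varepsilon)$. The left side vanishes on $S$. Lemma 1, applied to $\xi$ and $-\xi$, gives $|\xi|\le C\varepsilon$. Hence $|v^n-v^{n'}|\le C\varepsilon$.

Each $i\in Z$ is empty at some step of $U_2$. By (3.1), $v_i$ takes both a nonpositive and a nonnegative value on $U'$. Therefore
$$|v_i^n|\le C\varepsilon\qquad(i\in Z,\ n\in U').$$

Now fix $n\in U_2$, take any $k\in W$, and put $\Delta=\theta^k-\theta^n$. By (3.2), $\Delta$ is supported on $Z$. The functions $\gamma$ and $\gamma_i$, $i\in S$, vanish at both $\theta^k$ and $\theta^n$. Strong convexity of $G_{r^n}$ on $\Gamma$ gives
$$\begin{aligned}c|\Delta|^2&\le G_{r^n}(\theta^k)-G_{r^n}(\theta^n)-v^n\cdot\Delta\\&=-\sum_{i\notin S}r_i^n\big(\gamma_i(\theta^k)-\gamma_i(\theta^n)\big)-\sum_{i\in Z}v_i^n\Delta_i\ \le\ C\varepsilon|\Delta|.\end{aligned}$$
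So all momenta in $W$ lie within $C\varepsilon$ of $\theta^n$, and (3.3) proves (3.6).

**Step 5: counting.** Scan $W$ from the left, closing a block as soon as it is full. Consecutive momenta differ, so each triple of consecutive blocks has positive variation. By (3.6) there are at most $C_*$ disjoint triples. Hence there are at most $M=3\lceil C_*\rceil+2$ full blocks.

A block without its last step carries fewer labels than $W$, and so does the unfinished remainder. Let $b_j$ be the greatest length of an interval carrying at most $j$ labels. Then $b_{d-1}=0$ and
$$b_j+1\le(M+1)(b_{j-1}+1).$$
Thus $m<(M+1)^{d+1}$.

**Step 6: feed-forward networks.** First, some coordinate of the momentum increases at every junction. Suppose instead that $\theta^{n+1}\le\theta^n$. Strict convexity, (3.1) and (3.2) give
$$G_{r^{n+1}}(\theta^n)>v^{n+1}\cdot(\theta^n-\theta^{n+1})\ge0.$$
So some $i\in S_{n+1}$ has $\eta_i^n>0=\eta_i^{n+1}$. But $\eta_i^n>0$ forces $i\notin Z_n$, hence $\theta_i^{n+1}=\theta_i^n$. Then $\eta_i^{n+1}\ge\eta_i^n$, a contradiction.

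Let $k_n$ be the largest index of a coordinate that increases at junction $n$. Suppose the network is feed-forward and $k_n=k$. Then $\eta_k^{n+1}>\eta_k^n=0$. While $\eta_k$ is positive, $\theta_k$ cannot change, and $\eta_k$ can decrease only when some $\theta_j$ with $j>k$ increases.

So between any two equal terms of $k_1,\dots,k_{m-1}$ there is a larger term. The largest value therefore occurs at most once, and induction on $d$ gives $m-1\le2^d-1$. ∎

By Lemma 3, this establishes (1.2).

*Proof of Theorem 2(a).* By (2.3), every path from $0$ to $x$ has action at least $V(x)$. For the converse we realize each step of a shortest optimal chain by a path.

Let the step go from $x'$ to $x''$, with data $\theta,t,r$ from Lemma 4. For $0\le s\le t$, consider the vectors $y\ge0$ satisfying
$$x'+s\nabla\gamma(\theta)+Q_\theta y\ge0.$$
This polyhedron contains $sr$ and is closed under coordinatewise minima. So it has a least element $y(s)$. Let $\phi(s)$ be the corresponding left side.

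Minimality gives $y_i\phi_i=0$. Each $y_i(s)$ is the value of a linear program, and is convex and piecewise linear in $s$. It is nonnegative and vanishes at $0$, so it is nondecreasing. Lemma 1 with $\rho=0$, applied to $tr-y(t)$, gives $y(t)=tr$. Thus $\phi(t)=x''$.

The support of $y(s)$ increases within the proper subset $Z(x'')$. While the support is constant, the equations $y_i\phi_i=0$ determine $y$ as an affine function of $s$. So $\phi$ has at most $d$ segments. Since $\dot\phi=\lambda^\theta+Q_\theta(\dot y-\mathbf 1)$, Lemma 1 also gives $\dot y\le\mathbf 1$.

If $x''_i>0$, then $y_i\equiv0$, so $\phi_i$ is concave and hence positive on $(0,t]$. Thus $Z(\phi(s))\subseteq Z(x'')$ for $s>0$. It follows that $H_{Z(\phi)}(\theta)=0$ and $\dot\phi=\nabla G_{\dot y}(\theta)\in\partial H_{Z(\phi)}(\theta)$. The action of $\phi$ is therefore $\theta\cdot(x''-x')$, the cost of the step. Concatenation gives a path of action $V(x)$ with at most $dN$ segments.

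Finally, take any polygonal optimal path and discard its initial stay at $0$. By Lemma 2 and (2.2), it neither pauses nor returns to $0$. Its $n$th open segment has zero set $K=Z_{n-1}\cap Z_n$, and $H_K^*\ge h_K\ge h_{Z_n}$. So its vertices form an optimal chain, and both inequalities are equalities at $\dot\phi$. Hence $\theta^n$ is a momentum on that segment, and it is the only one by the uniqueness in Lemma 4. Now (3.2) is (C1). ∎

## 4. The probabilistic upper bound

We use local exponential tilts, in the spirit of [5]. To avoid (A1), we take a union bound over the numbers of rings and never condition on a residual time.

Let $\nu_a(t)$ be the number of rings of clock $a$ by time $t$, and let $\nu=\sum_a\nu_a$. Let $B_a(t)$ be the running time of clock $a$, and $(J_{a,l},T_{a,l})$ the pair drawn at its $l$th ring. Define
$$\Lambda_\theta(s,t)=\theta\cdot(L(t)-L(s))-\sum_a\gamma_a(\theta)(B_a(t)-B_a(s)).$$
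If all servers outside $K$ are busy throughout $(s,t)$, then
$$\Lambda_\theta(s,t)\ge\theta\cdot(L(t)-L(s))-(t-s)H_K(\theta).\tag{4.1}$$

**Lemma 6.** Fix a finite set $\Theta\subset\mathbb R^d$ and an integer $m$. Put $\beta=\max_{a,\,\theta\in\Theta}|\gamma_a(\theta)|$. There is $\kappa=\kappa(\Theta,m)$ with the following property. For every initial state, $M\ge2$ and $A>0$, outside an event of probability at most $M^\kappa e^{-A}$,
$$\sum_{k=1}^m\Lambda_{\theta^k}(t_{k-1},t_k)\le A+\beta\sum_a(R_a(0)-B_a(t_0))^+\tag{4.2}$$
holds simultaneously for all $\theta^k\in\Theta$ and all $0\le t_0\le\dots\le t_m$ with $\nu(t_m)\le M$.

*Proof.* Fix the $\theta^k$ and an array of integers $n_{a,k}$, and consider times with $\nu_a(t_k)=n_{a,k}$. Let $b=2\max_\Theta|\theta|$ and $b_a=\max_\Theta(-\gamma_a)^+$. By (1.1), $\mathbb Ee^{b_aT_a}<\infty$.

The initial residual times contribute at most the last term of (4.2). If $n_{a,k-1}<l<n_{a,k}$, the duration $T_{a,l}$ is used entirely within the $k$th interval. So the remaining contributions total at most
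$$\Xi=\sum_{a,k}\ \sum_{n_{a,k-1}<l<n_{a,k}}\big(\theta^k\cdot J_{a,l}-\gamma_a(\theta^k)T_{a,l}\big)+\sum_a\ \sum_{l\in\{n_{a,0},\dots,n_{a,m}\}\setminus\{0\}}(b+b_aT_{a,l}).$$
This variable does not depend on the times, and its summands are independent. By (1.1), $\mathbb Ee^\Xi$ is bounded in terms of $\Theta$ and $m$. Apply Markov's inequality and sum over the polynomially many choices. ∎

**Lemma 7.** Given $M,\varepsilon>0$, there is $m$ such that the following holds for all $n\ge m$. Let $z_0,\dots,z_p\in\mathbb R^d_+$ satisfy $p\le Mn$, $|z_0|\le Mn$ and $|z_l-z_{l-1}|\le M$. Then there are $0=l_0\le\dots\le l_m=p$ with
$$\sum_{k=1}^mh_{K_k}(z_{l_k}-z_{l_{k-1}})\ge V(z_p)-V(z_0)-\varepsilon n,\qquad K_k=\bigcup_{l_{k-1}\le l\le l_k}Z(z_l).$$

*Proof.* Otherwise there are counterexamples with $m,n\to\infty$. By the Arzelà–Ascoli argument, a subsequence of the functions $s\mapsto z_{\lfloor sp\rfloor}/n$ converges uniformly on $[0,1]$ to a Lipschitz path $\phi$.

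Divide $[0,1]$ into $q$ equal closed cells, and let $K'_k$ be the union of the sets $Z(\phi(s))$ over the $k$th cell. For fixed $s$ and large $q$, a cell containing $s$ has $K'_k=Z(\phi(s))$. By dominated convergence and (2.3),
$$\sum_kh_{K'_k}\big(\phi(\tfrac kq)-\phi(\tfrac{k-1}q)\big)\longrightarrow\int_0^1h_{Z(\phi)}(\dot\phi)\ge V(\phi(1))-V(\phi(0)).$$
Fix $q$ so that the sum is within $\varepsilon/2$ of its limit. Take $l_k=\lfloor kp/q\rfloor$ for $k\le q$, and $l_k=p$ afterwards. Far along the subsequence, $K_k\subseteq K'_k$ for $k\le q$. The required inequality then holds, a contradiction. ∎

**Proposition 8.** $\limsup_{n\to\infty}n^{-1}\log\pi(V(L)\ge n)\le-1$.

*Proof.* Fix $0<\varepsilon<1/5$, and $b>0$ with $\mathbb Ee^{bT_a}<\infty$ for all $a$. Let $F(X)=\max\{V(L),b|R|\}$. We will find $T$ such that, for large $n$ and every initial state with $F\le2n$,
$$\mathbb P(F(X(nT))\ge n)\le e^{-(1-5\varepsilon)n}.\tag{4.3}$$
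Stationarity then gives $\pi(F\ge n)\le\pi(F\ge2n)+e^{-(1-5\varepsilon)n}$. Iterating along $n,2n,4n,\dots$ proves the proposition.

Define $\vartheta^j\le0$ by $\eta(\vartheta^j)=-ce_j$, for a small fixed $c$. Then $\gamma_j(\vartheta^j)>0$, and $\gamma_i(\vartheta^j)=0$ for every other server $i$. Also $\gamma_0(\vartheta^j)<0$, because $j$ can be reached from $\mathcal E$.

The constant $T$ is fixed below and depends only on the network. Since
$$\mathbb P(\nu_a(nT)>k)\le e^{nT}(\mathbb Ee^{-T_a})^k,$$
we can choose $M$ with $\mathbb P(\nu(nT)>Mn)\le e^{-n}$ for large $n$. Except with probability $CMne^{-n}$, the first $Mn$ durations drawn by each clock are less than $n/b$.

Let $\Theta$ consist of the $\ell^j$, the $\vartheta^j$, and a finite net of each $\Gamma_K$. Take the nets fine enough, and $m$ large enough, in terms of $M$ and $\varepsilon$. The bound $\beta\le C$ holds regardless of these choices. Apply Lemma 6 with ring bound $Mn$ and $A=(1-4\varepsilon)n$.

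For large $n$, the three exceptional events have total probability at most $e^{-(1-5\varepsilon)n}$. We work outside them.

*(i) A bound on increments of $V$.* Apply Lemma 7 to the successive values of $L$ on $[s,t]\subseteq[0,nT]$. Choose $\theta^k\in\Theta\cap\Gamma_{K_k}$ attaining the support functions up to a total error $\varepsilon n$. By (4.1) and (4.2),
$$V(L(t))\le V(L(s))+(1-2\varepsilon)n+\beta\sum_a(R_a(0)-B_a(s))^+.\tag{4.4}$$
Taking $s=0$ shows that $|L|\le Cn$ on $[0,nT]$, with $C$ independent of $T$.

*(ii) The initial residual times expire.* By (4.2), $\Lambda_{\vartheta^j}(0,t)\le Cn$. Together with (i), this gives $B_j(t)\ge ct-Cn$. So there is $T_1$, depending only on the network, such that $B_a(nT_1)>R_a(0)$ for all $a$, provided $T\ge T_1$.

*(iii) The network nearly empties.* Suppose $V(L)>\varepsilon n$ throughout $[nT_1,nT]$. Cut this interval into $m$ pieces, on each of which $L$ oscillates by at most $C(Mn/m+1)$. Let $j_k$ attain $f(L(t_k))$ at the right end $t_k$ of the $k$th piece.

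By Lemma 2 and the choice of $m$, server $j_k$ is busy throughout that piece. So (4.1) gives
$$\Lambda_{\ell^{j_k}}(t_{k-1},t_k)\ge f(L(t_k))-f(L(t_{k-1}))+c(t_k-t_{k-1}).$$
Summing and using (4.2) yields $cn(T-T_1)-Cn\le n$. Fix $T$ so large that this is false.

Thus $V(L(s))\le\varepsilon n$ for some $s\in[nT_1,nT]$. By (ii) and (4.4), $V(L(nT))<n$. Every clock has rung, so also $b|R(nT)|<n$. This proves (4.3). ∎

## 5. The probabilistic lower bound

Let $Y_i(t)=t-B_i(t)$ be the idle time of server $i$.

**Lemma 9.** There is a constant $C_0$ such that, for each $\varepsilon\in(0,1)$, the following holds for all $t\ge t_\varepsilon$. Let $\theta\in\Gamma$ and $x',x,y\in\mathbb R^d_+$ satisfy
$$x=x'+t\nabla\gamma(\theta)+Q_\theta y,\qquad x\cdot y=0.$$
Suppose $|L(0)-x'|\le\varepsilon t$ and $|R(0)|\le\varepsilon t$. Then, with probability at least
$$\exp\Big\{-\theta\cdot(x-x')+t\gamma(\theta)-\sum_iy_i\gamma_i(\theta)-C_0\varepsilon t\Big\},$$
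every duration drawn by time $t$ is at most $\varepsilon t/2$, and
$$|L(t)-x|\le C_0\varepsilon t,\qquad|Y(t)-y|\le C_0\varepsilon t,\qquad\nu(t)\le C_0t.$$

*Proof.* Under $\mathbb P^\theta$, the vectors $J_{a,l}-T_{a,l}\nabla\gamma_a(\theta)$ are centered. Uniformly in $\theta\in\Gamma$, the durations have bounded second moments and means bounded away from zero. By the inequalities of Chebyshev and Kolmogorov, for large $t$ the following event has $\mathbb P^\theta$-probability at least $1/2$:

- $\nu(t)\le Ct$;
- every duration drawn by time $t$ is at most $\varepsilon t/2$;
- for each clock, the partial sums of the centered vectors drawn by time $t$ have norm at most $\varepsilon t$.

We have $\sum_{l\le\nu_a(s)}T_{a,l}=B_a(s)+R_a(s)-R_a(0)$. So on this event, for $s\le t$,
$$L(s)=\big(1-\tfrac st\big)x'+\tfrac stx+Q_\theta U(s)+O(\varepsilon t),\qquad U(s)=Y(s)-\tfrac sty.\tag{5.1}$$

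Let $u_i=\max_{s\le t}U_i(s)$. If $u_i>0$, then $L_i(s-)=0$ at the first time $s$ attaining this maximum. By (5.1),
$$(Q_\theta u)_i\le(Q_\theta U(s))_i\le C\varepsilon t.$$
Lemma 1 gives $U(t)\le u\le C\varepsilon t\mathbf 1$.

If $U_i(t)<0$, then $y_i>0$ and so $x_i=0$. Now $L_i(t)\ge0$ gives $(-Q_\theta U(t))_i\le C\varepsilon t$. Lemma 1 gives $-U(t)\le C\varepsilon t\mathbf 1$. This proves the bounds on $Y(t)$ and $L(t)$.

The likelihood ratio $d\mathbb P^\theta/d\mathbb P$ up to time $t$ is the product of the densities of the pairs drawn by then. On our event its logarithm is
$$\Lambda_\theta(0,t)-\sum_a\gamma_a(\theta)(R_a(t)-R_a(0))=\theta\cdot(x-x')-t\gamma(\theta)+\sum_iy_i\gamma_i(\theta)+O(\varepsilon t).$$
The probability bound follows. ∎

We apply the lemma in three ways.

**Reaching a neighborhood.** For every $x\ge0$ and $\varepsilon>0$,
$$\liminf_{n\to\infty}\frac1n\log\pi(|L-nx|\le\varepsilon n,\ |R|\le\varepsilon n)\ge-V(x).\tag{5.2}$$
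For $x=0$ the probability tends to one. In general, use induction along a shortest optimal chain. For step $k$, apply Lemma 9 with endpoints $nx^{k-1},nx^k$, with $\theta=\theta^k$, $t=nt_k$ and $y=tr^k$, and with arbitrarily small tolerance. By Lemma 4, the main term of the exponent is $-n$ times the cost of the step. Stationarity completes the induction.

**Reaching a fixed box.** The function $\gamma$ has a negative minimum and vanishes on $\partial\Gamma$. So there is $c_0>0$ such that the functions $\gamma(\theta)-v\cdot\theta$ with $|v|\le c_0$, and the functions $\gamma-c_0\gamma_i$, attain their minima over $\Gamma$ in its interior. In particular, every $v$ with $|v|\le c_0$ equals $\nabla\gamma(\theta)$ for some $\theta\in\Gamma$.

Fix $\varepsilon_0>0$ with $C_0\varepsilon_0\le c_0/2$ and $(C_0+1)\varepsilon_0<1$. For $z\ge0$ let
$$E(z,t)=\{|L-z|\le c_0t,\ |R|\le\varepsilon_0t\}.$$
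From a state in $E(z,t)$, apply Lemma 9 with $\varepsilon=\varepsilon_0$, $x'=L(0)$, $x=z$ and $y=0$. On the resulting event each clock runs for longer than $\varepsilon_0t$, so it rings. The state at time $t$ therefore lies in $E(z,t/2)$. By stationarity,
$$\pi(E(z,t/2))\ge e^{-Ct}\pi(E(z,t))\qquad(t\ge t_{\varepsilon_0}).$$
Start from $t=\varepsilon|z|$ and halve until $t<t_{\varepsilon_0}$. With $r_0=c_0t_{\varepsilon_0}$, this gives
$$\pi(|L-z|\le r_0)\ge e^{-2C\varepsilon|z|}\,\pi(E(z,\varepsilon|z|)).\tag{5.3}$$

**Reaching the boundary.** If $x\ge0$ and $x_i=0$, then for every $\varepsilon>0$,
$$\liminf_{n\to\infty}\frac1n\log\pi(L_i=0,\ |L-nx|\le\varepsilon n)\ge-V(x).\tag{5.4}$$
Let $\theta$ minimize $\gamma-c_0\gamma_i$, so that $\nabla\gamma(\theta)+c_0Q_\theta e_i=0$. Apply Lemma 9 with tolerance $\varepsilon_0$, both endpoints $nx$, $t=\varepsilon'n$ and $y=c_0te_i$. With probability at least $e^{-Ct}$, the process stays within $Ct$ of $nx$ and server $i$ is idle for time at least $c_0t/2$. Averaging over $[0,t]$ in stationarity gives
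$$\pi(L_i=0,\ |L-nx|\le Ct)\ge\tfrac{c_0}2e^{-Ct}\,\pi(|L-nx|\le\varepsilon_0t,\ |R|\le\varepsilon_0t).$$
Use (5.2) and let $\varepsilon'\to0$.

*Proof of Theorem 1.* Formula (1.2) and the feed-forward bound were proved in §3.

(a) The upper bound follows from Proposition 8, since $V$ is Lipschitz. For the lower bound, pass to a subsequence along which $z/|z|$ converges, apply (5.2) and (5.3), and let $\varepsilon\to0$.

(b) By (1.2) and homogeneity,
$$\tau(\zeta)=\sup\{s:s\zeta\in D\}=\min\{V(x):x\ge0,\ \zeta\cdot x=1\}.$$
The event $\zeta\cdot L>t$ implies $V(L)\ge\tau(\zeta)t$, so Proposition 8 gives the upper bound. If $x$ attains the minimum, the event contains the box of radius $r_0$ about $(t+t')x$, for a fixed large $t'$. Part (a) gives the lower bound.

(c) If $\theta$ is interior to $D$, then $\theta\cdot L\le\kappa V(L)$ for some $\kappa<1$, and Proposition 8 applies. If $\theta\notin D$, then $\theta\cdot x>V(x)$ for some $x\ge0$, and (a) along the ray through $x$ shows divergence. ∎

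## 6. Miyazawa's conjecture

*Proof of Theorem 3(a).* For $i\in A$, the finiteness assumption and (5.4) give $\theta\cdot x\le V(x)$ on the face $\{x_i=0\}$. Also $\theta\in\Gamma_{\mathcal J\setminus A}$.

Given a chain to any $x$, let $x'$ be its last point with a zero coordinate in $A$. The part up to $x'$ costs at least $\theta\cdot x'$. All later zero sets lie in $\mathcal J\setminus A$, so the remainder costs at least $\theta\cdot(x-x')$. Hence $\theta\in D$. The last assertion holds because $D-\mathbb R^d_+=D$. ∎

*Proof of Theorem 3(b).* For $s\ge0$ let
$$\psi_1(s)=\max\{\theta_1:\theta\in\Gamma_{\{2\}},\ \theta_2\le s\},$$
and define $\psi_2$ symmetrically. Put $\delta_k=V(e_k)>0$.

Cut a chain to $e_1$ at its last point $se_2$ on the second axis. The later steps cost at least $h_{\{2\}}(e_1-se_2)$, and a single step achieves this. So (2.4) gives
$$\delta_1=\inf_{s\ge0}\{s\delta_2+h_{\{2\}}(e_1-se_2)\}=\psi_1(\delta_2).$$
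Likewise $\delta_2=\psi_2(\delta_1)$. For $x>0$, cutting at the last boundary point and using (2.4) gives the stated formula for $V$. It extends to the axes by continuity.

We next identify these equations with Miyazawa's. For $s>0$, Lemma 2 shows that $\psi_1(s)$ can be approached through points with $H_{\{2\}}<0$. If such a point has $\gamma_2\le0$, decrease $\theta_2$ until $\gamma_2$ is slightly positive. This does not increase $\gamma_0+\gamma_1$, so the new point satisfies $\gamma<0<\gamma_2$. Conversely, every point with $\gamma<0<\gamma_2$ lies in $\Gamma_{\{2\}}$. The two systems therefore have the same positive solutions.

For uniqueness, Lemma 2 shows that some partial derivative of $\gamma$ at $0$ is negative, say the first. Then $\psi_1(0)>0$. The function $\psi_1\circ\psi_2$ is concave and positive at $0$, so it has at most one fixed point.

By the formula for $V$, a point $\theta$ lies in $D$ exactly when, for each $k$, it is dominated by a point of $\Gamma$ whose $k$th coordinate is at most $\delta_k$. This gives one inclusion in the formula for $D$.

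For the other, let $\theta\le\delta$ and $\theta\le\theta'\in\Gamma$, and take $k=1$. We may assume $\theta'_1>\delta_1$. Since $\delta_2=\psi_2(\delta_1)$, there is $\theta''\in\Gamma$ with $\theta''_1\le\delta_1$ and $\theta''_2=\delta_2$. The point of the segment $[\theta',\theta'']$ with first coordinate $\delta_1$ dominates $\theta$. The case $k=2$ is symmetric. ∎

## 7. Two counterexamples

### 7.1 Proof of Theorem 2(b)

Consider three stations in tandem, with Poisson arrivals of rate $1$. Service at station 1 is deterministic with rate $\mu_1=5/(3\log2)\approx2.40$. Service at station 2 is exponential with rate $8/3$. Service at station 3 is two-stage Erlang with stage rate $b=\frac43(2+\sqrt2)$. Then
$$\gamma(\theta)=e^{\theta_1}-1+\mu_1(\theta_2-\theta_1)+\tfrac83(e^{\theta_3-\theta_2}-1)+b(e^{-\theta_3/2}-1).$$
The network is stable and satisfies (H1). A nonpositive sum in (2.1) forces $0\le\xi_3\le\xi_2\le\xi_1\le0$, so (H2) holds.

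Put $q=\log2$, $\theta'=(2q,q,0)$ and $\theta^*=(2q,q,q)$. Substitution gives
$$\gamma(\theta')=\gamma(\theta^*)=0,\qquad\gamma(2q,0,0)=\gamma(q,q,0)=\gamma(q,q,q)=-\tfrac13.$$
On the ray through the $i$th of the last three points, $\gamma_j=0$ for both servers $j\ne i$. Hence
$$h_{\mathcal J\setminus\{i\}}(e_i)>\theta_i^*,\qquad i=1,2,3.\tag{7.1}$$

**A cheap chain.** Let $\kappa=\frac23(1+\sqrt2)$, and put
$$u=(4-\mu_1,\ \mu_1-\tfrac43,\ 0),\qquad v=\nabla\gamma(\theta^*)=(4-\mu_1,\ \mu_1-\tfrac83,\ \tfrac83-\kappa),\qquad g=(0,1,-1).$$
These vectors are linearly independent because $\kappa\ne4/3$. Take $T$ so large that $y=T(\frac83-\mu_1)-u_2>0$, and set
$$x=u+Tv+yg.$$
Then $x_1>0$, $x_2=0$ and $x_3=T(\mu_1-\kappa)+u_2>0$.

We have $u=\nabla G_r(\theta')$ for $r=(1-\frac8{3b})e_3$, and $x-u=T\nabla G_r(\theta^*)$ for $r=\frac{3y}{8T}e_2$. Both idle fractions lie in $(0,1)$, and $\gamma_3(\theta')=\gamma_2(\theta^*)=0$. So $\theta'$ attains $h_{\{3\}}(u)$ and $\theta^*$ attains $h_{\{2\}}(x-u)$. The chain $0,u,x$ gives
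$$V(x)\le\theta^*\cdot x.\tag{7.2}$$
Along this chain queue 2 fills, drains, and then stays empty while the other two grow.

**Nested paths cost more.** Consider the six words $w=(\mathcal J\setminus\{i\},\{k\})$ with $k\ne i$. Let $V^\circ$ be the minimum of their functions $\sigma_{\Gamma\cap D_w}$. By sublinearity and Lemma 3, a path whose zero sets are nonincreasing, apart from finitely many instants, has action at least $V^\circ$ at its endpoint.

By (7.1), the set $\Gamma\cap D_w$ contains all $\theta$ near $\theta^*$ on one of two curves.

- If $k=3$, the curve is $\gamma(\theta)=\gamma(\theta_1,\theta_2,0)=0$. Take $\theta^2=(\theta_1,\theta_2,0)$ in the definition of $D_w$. The normal space at $\theta^*$ is spanned by $v$ and $u$.
- If $k=1$ or $k=2$, the curve is $\gamma(\theta)=0$, $\theta_2=\theta_3$. Take $\theta^2=(\theta_2,\theta_2,\theta_2)$ or $\theta^2=\theta$, respectively. The normal space is spanned by $v$ and $g$.

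The vector $x$ lies in neither normal space. So $\theta\cdot x$ exceeds $\theta^*\cdot x$ somewhere on each curve, and (7.2) gives $V^\circ(x)>V(x)$. By continuity, $V^\circ(\hat x)>V(\hat x)$ for some $\hat x>0$. This contradicts (C3).

A path with vertices $0,x^1,x^2,\hat x$ has the zero sets $Z(x^1)\supseteq Z(x^1)\cap Z(x^2)\supseteq\emptyset$ on its open segments. So no path with at most three segments is optimal. This contradicts (C2).

**Meeting the hypotheses of [15].** Add Poisson arrivals of rate $\varepsilon$ at stations 2 and 3. Replace each service time, with probability $\varepsilon$, by an exponential time of mean $\varepsilon$. For small $\varepsilon$ the new network satisfies those hypotheses, as well as (H1) and (H2). Its functions $H_K$ converge locally uniformly to the old ones as $\varepsilon\to0$.

By convexity, the new $\Gamma_K$ eventually lies in any given neighborhood of the old one. So the cost of a fixed optimal chain to $\hat x$ increases by at most $o(1)$.

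Each of the six values $\sigma_{\Gamma\cap D_w}(\hat x)$ is attained by a feasible triple $(\theta^1,\theta^2,\theta^3)$. Mixing in a small multiple of $(\ell^i,\ell^i,\ell^i)$ makes its nonlinear constraints strict, so it remains feasible in the new network. Hence $V^\circ(\hat x)>V(\hat x)$ persists for small $\varepsilon$. ∎

### 7.2 Proof of Theorem 3(c)

Let customers arrive at station 1 at unit intervals. Let service be exponential with rates $2,1,\mu_3$, where $\mu_3>1$. Take $p_{12}=p_{13}=\frac12$ and $p_{23}=p_{30}=1$. Then
$$\gamma(\theta)=\theta_1+(e^{\theta_2-\theta_1}+e^{\theta_3-\theta_1}-2)+(e^{\theta_3-\theta_2}-1)+\mu_3(e^{-\theta_3}-1).$$
This stable network has a stationary distribution, and (H2) follows as in §7.1.

Stations 1 and 2 form a network of their own, whose objects we mark with a tilde. Its functions are obtained by setting $\theta_3=0$. Put
$$s(t)=\log\tfrac{1+e^t}2,\qquad g_1(t)=t+2e^{-t}-2,\qquad g_2(t)=s(t)+e^{-t}-1.$$
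Then $\tilde\gamma(\theta)=g_1(\theta_1-s(\theta_2))+g_2(\theta_2)$. Let $a_k$ be the positive root of the convex function $g_k$. We have $0<s(a_2)<1<a_1$.

Directly from the definitions, $\tilde H_{\{1\}}\ge g_2(\theta_2)$, with equality at $\theta_1=s(\theta_2)$. Also $\tilde H_{\{2\}}\ge g_1(\theta_1)$ for $\theta_1\ge0$, with equality at $\theta_2=0$. Thus $\psi_2(a_1)=a_2$ and $\psi_1(a_2)=a_1$, so $\delta=(a_1,a_2)$. Moreover,
$$\tilde\gamma(\delta)=g_1(a_1-s(a_2))<0.$$

Take $t$ large, and choose $\mu_3$ so that $\gamma$ vanishes at $\theta^*=(a_1,a_2,t)$. Then $\mu_3>1$, and at $\theta^*$ we have
$$\gamma_1,\gamma_2>0,\qquad\partial_1\gamma,\partial_2\gamma<0<\partial_3\gamma.$$

Let $\theta\in\Gamma\cap D$ with $\theta_3>0$. Theorem 1(c), applied to both networks at $\theta-\varepsilon\mathbf 1$ with $\varepsilon\downarrow0$, gives $(\theta_1,\theta_2)\le\delta$. Convexity gives $\nabla\gamma(\theta^*)\cdot(\theta-\theta^*)\le0$. Hence $\theta_3\le t$.

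It remains to show that $\tau(e_3)>t$. Choose $\varepsilon>0$ small, and then $\varepsilon'>0$ smaller, so that for $k=1,2$,
$$\delta+\varepsilon e_k\in\tilde\Gamma,\qquad\theta^{(k)}:=\theta^*+\varepsilon e_k+\varepsilon'e_3\in\Gamma_{\{1,2\}}.$$
Since $\tilde\Gamma_{K\cap\{1,2\}}\times\{0\}\subseteq\Gamma_K$, projecting a chain onto its first two coordinates does not increase its cost. So for $x'_3=0$, Theorem 3(b) gives
$$V(x')\ge\tilde V(x'_1,x'_2)\ge\min_k\theta^{(k)}\cdot x'.$$
Cut a chain to $x$ at its last point $x'$ with $x'_3=0$, and let $k$ attain this minimum. The remainder costs at least $\theta^{(k)}\cdot(x-x')$. Hence $V(x)\ge(t+\varepsilon')x_3$ for all $x\ge0$, and $\tau(e_3)\ge t+\varepsilon'$. ∎
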